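\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{mathtools,stmaryrd}

\title{Register Minimisation over the Tropical Semiring: Two Registers Are Decidable, Three Are Not}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Quantitative automata}
\keywords{Weighted automata, tropical semiring, cost register automata, register minimisation}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zinf}{\mathbb{Z}_\infty}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\supp}{\operatorname{supp}}
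\newcommand{\st}{\operatorname{st}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}

\begin{document}
\maketitle

\begin{abstract}
We study register minimisation for weighted automata over the tropical semiring $\Zinf(\min,+)$ and arbitrary alphabets. The problem asks whether a given automaton is equivalent to a cost register automaton with $k$ registers. For $k=1$ this is determinisation, which was recently proved decidable, and for $k\ge 6$ it is known to be undecidable. We settle all remaining cases. The problem is decidable for $k=2$, with no restriction on the input automaton. It is undecidable for every $k\ge 3$, even when the input has $k+1$ registers. The algorithm rests on a compactness theorem for products of tropical matrices, which extends the decidability of determinisation from finite alphabets to context-free families of words.
\end{abstract}

\section{Introduction}

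A weighted automaton over the tropical semiring assigns to a word the least weight of an accepting run. The same functions are computed by cost register automata, which are deterministic but keep integer registers that are updated using minimum and addition of constants~\cite{AlurEtAl13}. The number of registers measures how much non-determinism a function needs. It equals the least \emph{width} of a weighted automaton for the function, that is, the number of states that must be reachable simultaneously~\cite{AASunamb}. For a fixed $k$, the \emph{$k$-register problem} asks whether a given weighted automaton is equivalent to a cost register automaton with $k$ registers.

The $1$-register problem is the determinisation problem. It was open for three decades, until Almagor, Arbel and Sheinvald proved it decidable~\cite{AASdet}. The same authors showed that register minimisation is undecidable for inputs with seven or more registers~\cite{AASunamb}. Over a unary alphabet, Almagor, Jecker, Mazowiecki, Orlikowski, Purser and Sinclair-Banks proved that it is \textsf{coNP}-complete~\cite{Unary}. Over general alphabets, these results leave the cases $2\le k\le 5$ open. In particular, they do not say whether any register bound beyond determinism can be recognised.

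\subparagraph*{Our contributions.}
We locate the boundary exactly.

\begin{theorem}\label{thm:two}
It is decidable whether a given tropical weighted automaton is equivalent to a cost register automaton with two registers. If it is, then one can be computed.
\end{theorem}

\begin{theorem}\label{thm:three}
For every $k\ge3$, it is undecidable whether a given cost register automaton with $k+1$ registers is equivalent to one with $k$ registers.
\end{theorem}

Together with~\cite{AASdet}, this shows that the $k$-register problem is decidable if and only if $k\le 2$. The same holds for reducing the width of a weighted automaton to $k$.

Most of the paper is devoted to \cref{thm:two}. One register has only finitely many configurations up to an additive constant. Two registers have infinitely many, since their difference behaves like a counter. They can also exchange values infinitely often, so the function need not have any finitely ambiguous presentation that would guide the search. Meanwhile the input automaton may have many states whose weights follow an undecidable process but never affect the output.

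We prove that if a $2$-register automaton exists, then one of computable size exists. The main tool is a compactness theorem (\cref{thm:compact}): if the least entry is additive, up to a constant, on the products of each finite subset of a closed set of matrices, then this holds uniformly on a neighbourhood of the set. We use it to build a pushdown automaton that follows the input automaton with bounded error (\cref{thm:universal}). We then make this description exact, and cover the residuals of the function by finitely many tropical segments. Our proof gives no complexity bound.

\subparagraph*{Related work.}
We use two decidability results as black boxes: determinisation~\cite{AASdet}, for which a primitive recursive bound is now known~\cite{AAScomp}, and boundedness of distance automata on finite trees~\cite{CL10}, which extends Hashiguchi's theorem~\cite{Hashiguchi82}. Taking limits of tropical matrices goes back to Leung~\cite{Leung91}. Comparing the slopes of strongly connected classes is the method of Kirsten and Lombardy for polynomially ambiguous automata~\cite{KL09}, and it also underlies~\cite{Unary}.

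Register minimisation is decidable when registers cannot be combined by a minimum~\cite{AlurR13,DRT16}; see~\cite{Daviaud20} for a survey. Over fields it is decidable for every $k$, by computing an invariant finite union of subspaces~\cite{BellS23,BLR24}. Our invariant union of segments is a tropical analogue. The reduction for \cref{thm:three} follows the principle, used in~\cite{ABK22}, that an incorrect simulation of a counter machine should lose weight.

\section{Preliminaries}

Let $\Zinf=\ZZ\cup\{\infty\}$. Matrix products are tropical. We write $\oplus$ for the entrywise minimum, and $c+z$ for adding a constant $c$ to every entry of $z$. The least entry of a vector or matrix $z$ is $\mu(z)$, and $\mu_T(z)$ is the least entry in the columns $T$. The support $\supp z$ is the set of positions of finite entries. A set is identified with the vector that is $0$ on it and $\infty$ elsewhere.

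\subparagraph*{Weighted automata.}
A \emph{weighted finite automaton} (WFA) $\cA$ has states $Q$, initial states $Q_0$, accepting states $F$, and a matrix $M(a)\in\Zinf^{Q\times Q}$ for each letter $a$. We extend $M$ to words by multiplication. A row vector $z$ defines the function $\sem z(v)=\mu_F(zM(v))$, and $\cA$ computes $f=\sem{Q_0}$. We assume that $\cA$ is trim. The \emph{residual} of a function $g$ by a word $u$ is $u^{-1}g\colon v\mapsto g(uv)$. Auxiliary WFAs may have initial and final weights. They are closed under minimum and under subtracting an unambiguous WFA.

\subparagraph*{Cost register automata.}
A \emph{$k$-CRA} is a deterministic finite automaton whose transitions carry matrices in $\Zinf^{k\times k}$. It holds a row vector of $k$ registers, initially all $0$, and multiplies it by the matrix of each transition taken. Each accepting state outputs the minimum of a specified set of registers. The other states output $\infty$.

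\subparagraph*{Limits.}
A sequence in $\Zinf$ converges if it is eventually constant or tends to $+\infty$. A set of vectors that is bounded below has compact closure, and tropical operations are continuous on it. We call the points of the closure its \emph{limits}. A \emph{threshold condition} is a Boolean combination of inequalities $z(i)\le c$. It defines a set that is both open and closed.

\section{Two Tools for Computing Bounds}

\subsection{Weighted Automata on Context-Free Languages}

A \emph{family} consists of a context-free language $L$ and finitely many WFAs. It assigns a vector $z(w)$ of values to each $w\in L$. We use Parikh's theorem~\cite{Parikh66} and the following result of Colcombet and L\"oding~\cite{CL10}: for a $(\min,+)$ tree automaton with weights in $\NN$, it is decidable whether its values on a given regular language of finite trees are bounded.

\begin{lemma}\label{lem:family}
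One can decide whether a family is bounded below, and compute a lower bound. If it is bounded below, then the following hold.
\begin{enumerate}[(1)]
\item The words whose vector satisfies a given threshold condition form an effectively context-free language.
\item One can decide whether a coordinate is bounded above, and compute a bound. One can also decide whether a given vector is a limit of the family.
\item Given coordinates $g$ and $\lambda$, one can decide whether the finite values of $g$ at the limits with $\lambda=\infty$ are bounded, and compute a bound.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a grammar in Chomsky normal form and one of the WFAs. Consider the triples $(X,p,q)$ of a non-terminal and two states that occur in some accepting run on a word of $L$. Let $\nu(X,p,q)$ be the infimum of the weights of runs from $p$ to $q$ on words derived from $X$. These numbers are computable by Parikh's theorem, and the WFA is bounded below exactly when they are all finite.

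Give the production $(X,p,r)\to(Y,p,q)(Z,q,r)$ the cost $\nu(Y,p,q)+\nu(Z,q,r)-\nu(X,p,r)$, which is non-negative, and treat leaves and the root similarly. Up to an additive constant, the WFA is now a tree automaton with weights in $\NN$ on derivation trees. Its values below a threshold are computed by a finite tree automaton, which gives (1). Boundedness is decidable by~\cite{CL10}, and a bound is found using (1). To test whether a vector is a limit, fix its finite coordinates by (1) and ask whether the minimum of the others is unbounded. This proves (2). Both statements apply equally to the cost vectors of trees and the cost matrices of one-hole contexts.

For (3), annotate each derivation tree with an accepting run for $g$, and mark the nodes where this run has positive cost. A limit with $g$ finite is approached by annotated trees with boundedly many marks. Cut these trees at the marks and at their least common ancestors. Along a subsequence we obtain a fixed skeleton whose pieces are single nodes, unmarked trees and unmarked contexts, and the costs of each piece converge.

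Sort the unmarked pieces by the non-terminals and run states at the root and the hole. For each sort, the limits form a compact set. A limit $y$ dominates, entrywise, every point that agrees with it on $\supp y$, and these points form an open set. So finitely many limits dominate all the others, and we can find them using (1) and (2).

Replace each limit piece by one of these. The result is a tree over a finite alphabet, in which neither $g$ nor $\lambda$ has decreased. Moreover $g$ is still finite, since the annotated run has cost $0$ on these pieces. Conversely, every well-sorted tree over this alphabet gives a limit of the family with $g$ finite. Those with $\lambda=\infty$ form a regular language, so (3) reduces to~\cite{CL10}.
\end{proof}

\subsection{A Compactness Theorem}

Fix finitely many \emph{labels}, each with a finite index set. A \emph{system} is a set of matrices, each with a source and a target label that index its rows and columns. We require the least entries of these matrices to lie in a finite range of integers. Products must respect labels. The system is \emph{$K$-additive} if
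\[
\mu(mm')\le\mu(m)+\mu(m')+K
\]
for all composable products $m,m'$ of its matrices. It is \emph{additive} if this holds for some $K$.

A \emph{probe} is a non-empty subset $T$ of an index set, added to the system as a column vector leading to a fresh label. Additivity then also gives $\mu_T(m)\le\mu(m)+K$.

\begin{lemma}\label{lem:truncate}
In a $K$-additive system, $\mu(m_1\cdots m_n)$ is computed by a deterministic weighted automaton that reads the $m_i$ through finitely many threshold conditions. For a system given by a family, $K$-additivity is decidable. For a finite system, additivity is decidable.
\end{lemma}

\begin{proof}
The automaton stores the column minima of the product, subtracts their least value, and discards entries above $K$. A path of least weight is within $K$ of optimal on every prefix, so it is never discarded. Only entries of $m_i$ below a fixed threshold matter.

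Build the same automaton for reading from right to left. By induction on the length of products, the system is $K$-additive if and only if any two reachable vectors of the two automata, at the same label, have an entrywise sum with an entry at most $K$. This is decidable by \cref{lem:family}(1).

If a finite system is additive, then $m_1,\dots,m_n\mapsto\mu(m_1\cdots m_n)$ is determinisable. We decide this by~\cite{AASdet} and find a deterministic automaton. Additivity then says that the difference of two of its runs is bounded, which is checked on the cycles of its square.
\end{proof}

\begin{theorem}\label{thm:compact}
Let $X$ be a closed system in which every finite subset is additive. Then some neighbourhood of $X$ is additive.
\end{theorem}

The proof uses an ultrapower, with the usual transfer and overspill principles~\cite{Goldblatt98}. Nothing outside this proof is non-standard.

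\begin{proof}
We may assume that all entries are non-negative and that all least entries are at most $c$. Suppose that no neighbourhood is additive. An ultraproduct of counterexamples is a hyperfinite sequence $m_1,\dots,m_N$ that violates additivity by an infinite amount and has $\st(m_i)\in X$ for all $i$. Here $\st$ sends infinite hyperintegers to $\infty$. We replace the entries $\infty$ of the $m_i$ by a sufficiently large hyperinteger, and view the sequence as a layered graph with positions $0,\dots,N$.

Let $\mu(i,j)=\mu(m_{i+1}\cdots m_j)$. The \emph{width} of an interval is the maximum of $\mu(i,k)-\mu(i,j)-\mu(j,k)$ over $i\le j\le k$ in it. An interval is \emph{calm} if its width is standard, and \emph{rough} otherwise. The \emph{height} of a path from position $i$ to position $j$ is its weight minus $\mu(i,j)$. In an interval of width $K$, passing to a subpath increases the height by at most $2K$. A \emph{geodesic} is a path of least weight between its two end nodes. For calm $[i,j]$, put $s_{ij}=\st(m_{i+1}\cdots m_j-\mu(i,j))$.

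For a finite $Y\subseteq X$, normalise the products of $Y$ to have least entry $0$ and take the closure. Let $\cZ$ be the union of these closures. Since each $Y$ is additive, \emph{every product of elements of $\cZ$ has a finite entry}. Moreover $\cZ$ contains the normalised products of its elements, and the limits of the normalised powers of each element. We will contradict the first of these facts.

\begin{claim}\label{clm:calm}
For standard $K$, every limit $s$ of matrices $s_{ij}$, taken over intervals of width at most $K$, belongs to $\cZ$.
\end{claim}
\begin{claimproof}
Let $L$ exceed the finite entries of $s$ by $2K+c$. Cover $X$ by finitely many sets of the form $\{m : m=y\text{ on }\supp y,\ m>L\text{ elsewhere}\}$ with $y\in X$. Let $Y$ consist of these $y$. Replace each $m_i$ by a corresponding $y$. No weight decreases, and paths of height at most $L-2K-c$ keep their weight. By transfer, standard normalised products of $Y$ approach $s$.
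\end{claimproof}

In particular, $s_{ij}s_{jk}$ has a finite entry whenever $[i,j]$ and $[j,k]$ are calm. Hence the union of two adjacent calm intervals is calm, and $s_{ik}$ is the normalisation of $s_{ij}s_{jk}$. A single step is calm, so a rough interval has calm prefixes of arbitrarily large standard width.

\proofsubparagraph*{Tracks.}
Choose a rough interval $I$ that is crossed by the largest possible number $r$ of pairwise node-disjoint geodesics, and call these \emph{tracks}. By maximality, a geodesic across a rough subinterval meets a track. A \emph{round trip} from a track $p$ via a track $q$ is a path that starts and ends on $p$ and visits $q$. Its cost is its excess weight over $p$.

For each pair $(p,q)$ in turn, if some rough subinterval contains no round trip of standard cost, we shrink $I$ to that subinterval. We call the other pairs \emph{linked}. By overspill there is a standard $K_0$ such that every subinterval of width above $K_0$ has two properties:
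\begin{itemize}
\item every geodesic across it meets a track;
\item it contains a round trip of cost at most $K_0$ for every linked pair.
\end{itemize}
A \emph{unit} is an interval of width above $K_0$ that loses this property on deleting its first or its last step. Units are calm. By overspill, the unions of a fixed standard number of consecutive units have uniformly bounded width.

\proofsubparagraph*{Classes.}
Choose $i_1<i_2<\cdots$ in $I$ so that the intervals $[i_k,i_{k+1}]$ are calm and their widths tend to infinity. By Ramsey's theorem we may assume that $\supp s_{i_ki_l}$ is the same relation $e$ for all $k<l$. Then $e$ is transitive. Its \emph{classes} are its strongly connected components that contain a loop. From now on, positions lie between $i_1$ and some $i_l$.

It suffices to find, for each class $C$, a matrix $\kappa_C\in\cZ$ whose support is contained in $e$ and avoids $C\times C$. Indeed, a sufficiently high power of the product of all the $\kappa_C$ then has no finite entry.

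The \emph{colour} of a position $i$ consists of its label, $\supp s_{i_1i}$, and the eventual value of $\supp s_{ii_l}$ as $l$ grows. Let $C(i)$ be the set of nodes at position $i$ that lie on a path of standard height from $C$ at $i_1$ to $C$ at some $i_l$. It depends only on the colour of $i$. Let $\eta(i,j)$ be the least height of a path from $C(i)$ to $C(j)$. This number is standard.

\proofsubparagraph*{Case 1:} for some standard $K$, the function $\eta$ is unbounded on intervals of width at most $K$.
Take such intervals $[i,j]$ with fixed colours at both ends, $\eta\to\infty$ and $s_{ij}\to s$. By \cref{clm:calm}, $s\in\cZ$. For one of these intervals and a large $l$, we take $\kappa_C$ to be the normalisation of $s_{i_1i}\,s\,s_{ji_l}$.

\proofsubparagraph*{Case 2:} for each standard $K$, the function $\eta$ is bounded on intervals of width at most $K$.
Suppose that a track meets $C(i)$ and $C(j)$, with two of the $i_k$ in between. The two nodes are joined by a path of standard height, and the track is a geodesic, so it stays in $C(\cdot)$ between them. After discarding an initial segment, each track therefore lies in $C(i)$ for all $i$ or for none. Call those of the first kind $C$-tracks. Any two $C$-tracks are linked. A least path from $C(i)$ to $C(j)$ is a geodesic within $C(\cdot)$, so it meets a $C$-track in every unit that it crosses. In the following, ``bounded'' means bounded by one standard constant.

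Every $C$-track $p$ has bounded height on units. To see this, extend a unit by $2r+1$ units on each side, and let $\gamma$ be a least path within $C(\cdot)$ across the extension. Its height is bounded. On the left, $\gamma$ meets some $C$-track $q$ twice with a whole unit in between, so $q$ has bounded height on that unit. A round trip from $q$ via $p$ in that unit yields a path of bounded height from $p$ to $\gamma$. On the right we similarly get from $\gamma$ to $p$. As $p$ is a geodesic, the assertion follows.

Fix a $C$-track $p$. A least path from $C(i)$ to $C(j)$ meets $C$-tracks in its first and last units. Round trips in the adjacent units connect these tracks to $p$ with bounded height. Since $p$ is a geodesic, there is a standard $K_1$ such that $p$ has height at most $\eta(i,j)+K_1$ on every $[i,j]$.

The heights of $p$ are unbounded, since otherwise the widths would be bounded. So there are paths $\tau$ of height $0$ that gain arbitrarily much on $p$. The gain in one step is bounded. By the pigeonhole principle, there are positions $i<j$ of the same colour, at which some such $\tau$ has the same index, and between which it gains more than $K_1$. Thus $s_{ij}$ has a diagonal entry smaller than all its entries in $C(i)\times C(i)$.

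Paths from $C(i)$ to $C(i)$ in powers of $s_{ij}$ stay in $C(i)$. Hence a limit $s$ of the normalised powers has no finite entry in $C(i)\times C(i)$. We again take $\kappa_C$ to be the normalisation of $s_{i_1i}\,s\,s_{ji_l}$.
\end{proof}

\begin{corollary}\label{cor:compact}
Consider a system given by a family, with an extra coordinate $\lambda\ge0$. One can decide whether every finite set of limits with $\lambda=\infty$ is additive. If so, one can compute $H$ and $K$ such that the matrices with $\lambda\ge H$ form a $K$-additive system.
\end{corollary}

\begin{proof}
Search in parallel for a finite non-additive set of such limits and for a pair $H,K$. Both searches are effective by \cref{lem:family,lem:truncate}. If the first fails, then \cref{thm:compact} gives an additive neighbourhood of these limits. By compactness it contains all the matrices with $\lambda$ large enough, so the second search succeeds. The two cannot both succeed, as $K$-additivity passes to limits.
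\end{proof}

\section{Following a WFA with Bounded Error}\label{sec:follow}

In this section and the next we fix a trim WFA $\cA$, computing a function $f$ that is not constantly $\infty$. \emph{We assume that $f$ is computed by some unknown $2$-CRA $\cB$.}

Words are read from a non-empty set $P$ that is reachable in the subset construction of $\cA$. We write $P'$ for the set reached afterwards, and consider only words for which it is non-empty. Vectors are supported in the current such set.

The notation $O(1)$ stands for a quantity bounded in terms of $\cA$, $\cB$ and the family or finite set under discussion. It never depends on a particular word or counter value, and \emph{the bound need not be computable}. We write $g\lesssim g'$ for $g\le g'+O(1)$, and $g\approx g'$ if this holds in both directions. For vectors, these relations refer to the functions $\sem z$. They are preserved, with the same constant, by multiplication with $M(w)$ and by limits.

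\subparagraph*{Advice.}
We will define certain subsets of each $P$, called tests and rays. The \emph{advice} lists them, together with the relation $\lesssim$ on subsets of $P$. There are finitely many possibilities for the advice, and the algorithm tries them all.

From now on, ``one can compute'' means that an algorithm takes $\cA$ and a candidate advice, \emph{always halts}, and returns the required object if $\cB$ exists and the advice is correct. Typically we use $\cB$ to show that some quantity is bounded, and then compute a bound by \cref{lem:family} or \cref{cor:compact}. If one of these decision procedures contradicts what we proved, the algorithm discards the candidate.

\subsection{Tests, Rays and Excursions}

For a word $v$ accepted from $P$, restrict the column vector $M(v)F$ to $P$ and subtract its least entry. A \emph{test} is the support of a limit of such vectors. A set $R\subseteq P$ is \emph{rich} if it meets every test, and \emph{poor} if it is non-empty and not rich. Its \emph{saturation} is $\overline R=\{p\in P: R\lesssim\{p\}\}$. Note that $\overline R\approx R$, and that $R\approx R'$ if and only if $\overline R=\overline{R'}$.

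\begin{lemma}\label{lem:tests}
Every state of $P$ lies in a test, and the predecessors of a test under a letter form a test. If $z\lesssim z'$, then $\mu_T(z)\le\mu_T(z')+O(1)$ for every test $T$. A set $R$ is rich if and only if $R\approx P$.
\end{lemma}

\begin{proof}
The first assertion holds because $\cA$ is trim, and the second by continuity. For the third, fix a limit $b$ with support $T$. The inequality $\sem z\le\sem{z'}+D$ gives $zb\le z'b+D$ by continuity. In particular, $R\approx P$ implies that $R$ is rich. Conversely, if $\sem R-\sem P$ is unbounded, then the words witnessing this yield a test that misses $R$.
\end{proof}

Refine $\cB$ so that each state $s$ determines $P$ and the set of registers with finite values. Ignore the registers that are infinite or can never contribute to an output. Let $g_{s,i}$ be the function computed from $s$ when register $i$ is $0$ and the other is $\infty$. Every residual of $f$ that reaches $s$ is $\bigoplus_i(r_i+g_{s,i})$ for some finite $r_i$, so $\bigoplus_i g_{s,i}\approx P$. A \emph{ray} is a poor saturated set $S\subseteq P$ such that $S\approx g_{s,i}$ for some register of a state associated with $P$.

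Fix $D$ large enough for these finitely many equivalences. A vector $z$ is \emph{spanned at $s$} if $\sem z$ is within $D$ of some $\bigoplus_i(r_i+g_{s,i})$ with $r_i\in\Zinf$. Evaluating at finitely many words shows that $\mu(z)=\min_i r_i+O(1)$. Each ray is spanned at some state, and $P$ is spanned at the same state. If $z$ is spanned, then so is $zM(w)$. Limits of spanned vectors are spanned.

A \emph{configuration} is either the \emph{centre} $(P,0)$ or a pair $(S,t)$ of a ray and a counter $t\in\NN$. We identify $(Z,t)$ with the vector $Z\oplus(t+P)$.

\begin{lemma}\label{lem:shape}
Let $z$ be spanned at $s$ and have a finite entry.
\begin{enumerate}[(1)]
\item If $\supp z$ is rich, then $z\approx\mu(z)+c$ for a configuration $c$.
\item If $\supp z$ is poor, then its saturation $S$ is a ray and $z\approx\mu(z)+S$. The entries that are at most $\mu(z)+O(1)$ already have saturation $S$.
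\item If $z'$ is spanned at $s$ and $\mu_T(z)\le\mu_T(z')+O(1)$ for all tests $T$, then $z\lesssim z'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_1\le r_2$ be the coefficients of $z$, where $r_2=\infty$ if there is only one register. If $g_{s,1}$ is equivalent to no subset of $P$, then $r_2-r_1=O(1)$. Otherwise a limit of vectors $z-r_1$ would have such a subset as its support. So in this case $z\approx r_1+P$, and the same holds if $g_{s,1}\approx P$. In the remaining case $g_{s,1}$ is equivalent to a ray $S$, and
\[
z\approx(r_1+S)\oplus(r_2+P).
\]
This proves (1) and the first part of (2), since $\supp z$ is poor exactly when we are in the last case with $r_2=\infty$. If the second part of (2) failed, a limit of normalised counterexamples would be equivalent to $S$ but have a support with a smaller saturation.

For (3), we have $\mu(z)\le\mu(z')+O(1)$, which suffices when $z\approx r_1+P$. In the last case, let $T$ be a test missing $S$, and let $r_1',r_2'$ be the coefficients of $z'$. Since $z'\oplus(r_2'+S)\lesssim r_2'+P$, we have $\mu_T(z')\le r_2'+O(1)$. Also $\mu_T(z)=r_2+O(1)$. So $r_i\le r_i'+O(1)$ for both $i$.
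\end{proof}

The next lemma recognises a ray from finite information. It is essential that $K$ does not depend on $H$.

\begin{lemma}\label{lem:track}
Consider a family of spanned vectors that is bounded below, and a number $\ell$. One can compute $K\ge\ell$ with the following properties, where $S_z$ is the saturation of $\{q:z(q)\le K\}$.
\begin{enumerate}[(1)]
\item Every limit $z$ with $\mu(z)\le\ell$ and poor support has $S_z=\overline{\supp z}$.
\item Given $H$, one can compute $H'$ such that, whenever $\mu(z)\le\ell$ and $\mu_T(z)\ge H'$ for some test $T$, the set $S_z$ is a ray and $z\ge H$ outside $S_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restrict the family to $\mu(z)\le\ell$. Let $R$ be saturated and let $T$ be a test. By \cref{lem:shape}(2), the finite values of $\mu_{P\setminus R}$ at the limits with $\mu_T=\infty$ are bounded. By \cref{lem:family}(3), we compute a common bound $K\ge\ell$. Taking $R=S_z$ gives (1). The failure of the conclusion of (2) is a threshold condition. By (1), every $\mu_T$ is bounded on the vectors satisfying it, and we apply \cref{lem:family}(2).
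\end{proof}

We next describe how a configuration evolves while its ray survives. We need this both for letters and for limits of words. So let $Y$ be a finite set of matrices with rows $P$ and columns $P'$, for various $P$ and $P'$. Each is a limit of matrices $M(w_n)-h_n$ with $h_n\in\ZZ$ and maps rich sets to rich sets. The letter matrices are one example. We identify a word over $Y$ with its product.

Let $S$ be a ray, and let $v$ be a word over $Y$ such that $\supp(Sv')$ is poor for every prefix $v'$ of $v$. Put
\[
S_v=\overline{\supp(Sv)},\qquad \lo_S(v)=\mu(Sv),\qquad \hi_S(v)=\min\{\mu_T(Pv):T\text{ is a test missing }S_v\}.
\]
We call $v$ an \emph{excursion from $(S,t)$} if $t+\hi_S(v')-\lo_S(v')\ge0$ for all its prefixes $v'$. A \emph{step from $(S,t)$} is a word $va$ such that $v$ is an excursion from $(S,t)$ and $va$ is not.

\begin{lemma}\label{lem:excursion}
We have $\lo_S(vv')=\lo_S(v)+\lo_{S_v}(v')+O(1)$, and likewise for $\hi$. If $v$ is an excursion from $(S,t)$, then
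\[
(S,t)\,v\approx\lo_S(v)+\bigl(S_v,\ t+\hi_S(v)-\lo_S(v)\bigr).
\]
If $va$ is a step from $(S,t)$, then $(S,t)\,va\approx h+P'$. Here $h=t+\hi_S(v)$ if $Sva$ has empty support, and $h=\lo_S(v)$ otherwise.
\end{lemma}

\begin{proof}
Choose $s$ with $S\approx g_{s,1}$. Passing to subsequences, each matrix of $Y$ acts on the coefficients of spanned vectors by a transition of $\cB$, or by a limit of shifted products of transitions. Let $N(v)$ be the resulting $2\times2$ matrix from $s$.

After each prefix, exactly one entry of the first row is finite, because the image of $S$ is poor. Name that register $1$. Then all the matrices are triangular, and their diagonal entries add up exactly. As in \cref{lem:shape}, we have $\lo_S(v)=N_{11}(v)+O(1)$ and $\hi_S(v)=N_{22}(v)+O(1)$. The same holds from each intermediate state, which gives the first assertion.

The entry $N_{21}(v)$ is a minimum over the position of a switch from register $2$ to register $1$. Hence
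\[
t+N_{21}(v)\ \ge\ N_{11}(v)+\min_{v'}\bigl(t+N_{22}(v')-N_{11}(v')\bigr)-O(1),
\]
where $v'$ ranges over the prefixes of $v$. For an excursion the minimum is at least $-O(1)$, and the displayed equivalence follows. At the last letter of a step, the image of the ray becomes empty, or it becomes rich, or the counter was $O(1)$. Each case gives the stated result.
\end{proof}

Over the letters of $\cA$, one can compute deterministic weighted automata for $\lo$ and $\hi$. For $\lo$, restrict the letter matrices to the successive rays. For $\hi$, restrict them to the union of the tests missing the current ray; by \cref{lem:tests}, a path that ends in this union stays in it throughout. Both finite systems are additive by \cref{lem:excursion}, so \cref{lem:truncate} applies.

\subsection{Schemes}

A \emph{scheme} is a pushdown automaton with integer weights. A run starts in a configuration $c$ and ends in a configuration $c'$. The ray or centre is stored in the state, and the counter is stored in unary on the stack. We require that a run on $w$ of weight $h$ satisfies
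\[
c\,M(w)\approx h+c'.
\]
The \emph{record} of a run lists the initial counter, the transitions and the final counter. A scheme may also have \emph{guards}. These are threshold conditions on WFAs that read records and are bounded below on them. Only runs satisfying the guards count.

By \cref{lem:family}, the records of a scheme form a context-free language. Schemes are closed under union and composition, where guards are imposed after composing. Excursions and steps form schemes.

A scheme is \emph{closed} if its runs start and end at centres. The matrices $M(w)-h$, with rows $P$, then form a system given by a family. Suppose that this system, possibly with finer labels, is $K$-additive with all tests as probes. Then \emph{arbitrary concatenations} of its runs form a closed scheme. Indeed, \cref{lem:truncate} computes the least entry of the product, and the entries within $K$ of it form a rich set.

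\begin{theorem}\label{thm:universal}
One can compute a scheme $\cU$ that has a run on every word from every configuration.
\end{theorem}

\subparagraph*{Proof overview.}
Every word is a sequence of steps and letters followed by an excursion. However, each step makes a bounded error, and these errors may accumulate. We remove the accumulation in three stages.
\begin{enumerate}
\item While the two components of a configuration stay independent, we track their least weights exactly and choose each step accordingly.
\item If only one component can overwrite the other, we raise the initial counter to a value at which this barely happens. The first stage then applies.
\item We cut the word into blocks after which no ray can have gained, and apply compactness to these blocks.
\end{enumerate}

\subsection{Stage 1: Two Independent Components}

Two vectors are \emph{$H$-apart} if each exceeds the other by at least $H$ on some test.

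\begin{proposition}\label{prop:apart}
One can compute $H$ and a scheme with the following properties.
\begin{enumerate}[(1)]
\item For every configuration $c=(S,\theta)$ with $S$ a ray, and every word $w$, there is a run from $c$ either on $w$, or on a prefix $u$ of $w$ such that $SM(u)$ and $\theta+PM(u)$ are not $H$-apart. In the second case the run ends at a centre.
\item Every run from $c$ assigns to each prefix $v$ of its input a weight $h_v$ and a configuration $c_v$ with $cM(v)\approx h_v+c_v$. The numbers $\mu_T(h_v+c_v)$ are computed by unambiguous WFAs from the record with the end of $v$ marked.
\end{enumerate}
\end{proposition}

\begin{proof}
A \emph{pair step} consists of a step $b$ from some $(Z,t)$, of weight $h$, and a set $Z'$. We require that $Z'$ is a ray or $P$, and that $Z\cup Z'$ is rich. Let $m$ consist of the rows $Z$ of $M(b)-h$, and $m'$ of the rows $Z'$ of $t+M(b)-h$. Put $z=Zm$ and $z'=Z'm'$.

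Since $Z\oplus(t+Z')\approx(Z,t)$, we have $z\oplus z'\approx P'$. So $m$ and $m'$ are bounded below, and one can compute $\ell$ with $\mu_T(z\oplus z')\le\ell$ for all tests $T$. The \emph{margin} of the pair step is the largest value of $\min\{\mu_T(z),\mu_{T'}(z')\}$ over tests $T,T'$. By naming the two tests in the record, we may use it as the coordinate $\lambda$ of \cref{cor:compact}.

If the margin exceeds $\ell$, then $\mu(z),\mu(z')\le\ell$. For margins above a computable bound, \cref{lem:track} therefore gives rays $S_z$ and $S_{z'}$ with rich union. We call them the \emph{successors} of $Z$ and $Z'$. Restrict $m$ and $m'$ to the columns in the respective successors. These restrictions form a system whose labels are rays and centres. At each label $R$, add as probes the sets $T\subseteq R$ with $R\setminus T\not\approx R$.

Consider the limits with infinite margin. By \cref{lem:track}(1), the restriction discards nothing from them. Start from a label and multiply by such limits. By induction, the resulting vector $x$ is spanned, and the saturation of its support is the current label $R$. By \cref{lem:shape}(2), $x\approx\mu(x)+R$ uniformly, and its entries near $\mu(x)$ meet every probe. Hence these limits form an additive system.

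\Cref{cor:compact} now gives $H_1$ and $K_1$ such that pair steps of margin at least $H_1$ form a $K_1$-additive system. Because of the probes, the entries within $K_1$ of the least one form a set equivalent to the current label. These constants do not depend on $t$.

\proofsubparagraph*{Choosing the steps.}
Start with the labels $S_0=S$ and $S_0'=P$, and the vectors $\xi_0=S$ and $\xi_0'=\theta+P$. Given these objects at stage $i$, put
\[
e_i=\min\{\mu(\xi_i),\mu(\xi_i')\},\qquad t_i=|\mu(\xi_i)-\mu(\xi_i')|.
\]
Let $Z$ be the label of the lower vector, choosing $S_i$ in a tie, and let $Z'$ be the other label. Read the next step $b_i$ from $(Z,t_i)$, and let $h_i$ be its weight. If the word ends first, then its remainder is an excursion and we stop.

If the margin is at least $H_1$, let $S_{i+1}$ and $S'_{i+1}$ be the successors of $S_i$ and $S_i'$. Let $\xi_{i+1}$ and $\xi'_{i+1}$ be the restrictions of $\xi_iM(b_i)$ and $\xi_i'M(b_i)$ to these sets. By additivity, both $\mu(\xi_{i+1})$ and $\mu(\xi'_{i+1})$ lie within a computable $K_2$ of $e_i+h_i$. In particular,
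\[
t_i\le2K_2\qquad\text{for all }i\ge1.
\]

\proofsubparagraph*{The errors do not accumulate.}
Steps with counter at most $2K_2$ form a closed scheme. By \cref{lem:truncate}, a finite automaton reading threshold conditions maintains $\mu(\xi_i)-\mu(\xi_i')$ for $i\ge1$. It can check that the steps follow the rule above. We label the steps by the pair of rays and by the reachable states of this automaton. Along every path of labelled steps, the two restricted products have least entries that differ by $O(1)$.

Give such a step the block-diagonal matrix formed from $M(b_i)-h_i$ and its restriction to $S_i\times S_{i+1}$. As probes, use the tests in the first block and the whole index set of the second.

Let $m$ be a product of first blocks of limits with infinite margin, leading from the rays $R,R'$ to the rays $R_+,R'_+$. As shown above, $Rm\approx\mu(Rm)+R_+$ and $R'm\approx\mu(R'm)+R'_+$. The two least entries differ by $O(1)$, and both pairs of rays have rich union. Therefore
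\[
Pm\approx Rm\oplus R'm\approx\mu(Rm)+P'.
\]
So these limits are additive, with the probes. \Cref{cor:compact} gives $H_2\ge H_1$ such that labelled steps of margin at least $H_2$ are additive, with a computable constant. Their concatenations form a closed scheme.

Our scheme reads a first step, then such a concatenation, and then one more step or an excursion with initial counter at most $2K_2$. It may also stop during, or at the end of, the first step. Every prefix of its input ends within an excursion or at the end of a step, which gives (2).

\proofsubparagraph*{Stopping.}
We follow the rule until the word ends or some $b_i$ has margin below $H_2$. In the second case put $u=b_0\cdots b_i$. The probe on the second block shows that the entries of $cM(b_0\cdots b_{i-1})$ are at least $e_i$ minus a computable constant. Thus all entries of $cM(u)$ are at least $e_i+h_i-K_3$, for a computable $K_3$. For $i=0$ this follows directly from the lower bound on $m$ and $m'$.

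One of $z,z'$ is below $H_2$ on every test. The entries of the corresponding vector $\xi_i$ or $\xi_i'$ that are within $K_1$ of its least entry form a set equivalent to its label. Replacing the label by this set leaves the test values bounded on all such pair steps, and \cref{lem:family} computes a bound. So one of $SM(u)$ and $\theta+PM(u)$ is at most $e_i+h_i+K_4$ on every test, for a computable $K_4$. Any $H>K_3+K_4$ satisfies (1).
\end{proof}

\subsection{Stage 2: Collapsing One Ray}

\begin{proposition}\label{prop:collapse}
For each ray $S\subseteq P$, one can compute a scheme starting at the centre $P$, and a closed scheme $\cK_S$, with the following properties. Every word either has a run in the first scheme or has a prefix with a run in $\cK_S$. For all words $u$ read by $\cK_S$, either $SM(u)$ has empty support or $SM(u)\approx\mu(SM(u))+P'$.
\end{proposition}

\begin{proof}
Take $H$ from \cref{prop:apart}. Let $d^-(v)$ and $d^+(v)$ be the least and greatest values of $\mu_T(SM(v))-\mu_T(PM(v))$ over the tests $T$. The vectors $SM(v)$ and $\theta+PM(v)$ are $H$-apart exactly when
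\[
d^-(v)+H\ \le\ \theta\ \le\ d^+(v)-H.
\]
Call $v$ a \emph{low mark} for $\theta$ if $\theta\le d^-(v)+H$, and a \emph{high mark} if $\theta\ge d^+(v)-H$.

Given $w$, let $v$ be its longest prefix such that some $\theta\in\NN$ satisfies the displayed inequalities on all prefixes of $v$. The empty word allows every $\theta\ge H$, so $v$ exists. Let $I$ be the interval of these $\theta$. Its least element has a low mark among the prefixes of $v$. Its greatest element, if there is one, has a high mark among them.

If $v=w$, take $\theta=\min I$. Otherwise let $a$ be the next letter. If $SM(va)$ has empty support, again take $\theta=\min I$. If not, take the element $\theta$ of $I$ nearest to $d^-(va)+H$. Since $va$ allows no element of $I$, this $\theta$ has both a low and a high mark among the prefixes of $va$.

Put $c=(S,\theta)$. By \cref{prop:apart}(1), there is a run from $c$ that either reads all of $w$, or ends at a centre at or after $va$. In both cases it passes the marks.

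At a low mark $v_1$, the vector $\theta+PM(v_1)$ exceeds $cM(v_1)$ by at most $H$ on every test. By \cref{prop:apart}(2) and \cref{lem:family}, one can compute $K$ such that
\[
\theta+\mu_T(PM(v_1))-\mu_T(h_{v_1}+c_{v_1})\le K\qquad\text{for all tests }T.
\]
The left-hand side is a WFA on marked records and is bounded below, so we may use this inequality as a guard.

Conversely, on all runs satisfying the guard, \cref{lem:shape}(3) gives $\theta+PM(v_1)\approx cM(v_1)$. This equivalence persists on the rest of the word. We thus obtain a scheme from the centre: it pushes an arbitrary $\theta$ with weight $-\theta$, and then performs a guarded run from $(S,\theta)$. This is the first scheme.

A high mark $v_2$ gives in the same way a guard that implies $SM(v_2)\approx cM(v_2)$. Let $\cK_S$ consist of the runs of the first scheme that end at a centre and either satisfy this second guard or make the image of $S$ empty.
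\end{proof}

\subsection{Stage 3: Proving \cref{thm:universal}}

Let $\cK$ be the union of the $\cK_S$ and the closed scheme of single letters. Shift its weights so that all its matrices $m=M(u)-h$ are non-negative. Let $r$ be the number of rays, and let $\cL$ consist of the concatenations of at most $r+1$ runs of $\cK$. By \cref{lem:tests,lem:family}, one can compute $C$ such that $\mu_T(Rm)\le C$ for all matrices $m$ of $\cL$, all rich $R$ and all tests $T$.

We say that $m$ \emph{$K$-settles} a ray $S$ if either $\mu(Sm)\ge C$, or $\mu_T(Sm)\le K$ for all tests $T$.

\begin{claim}\label{clm:settle}
One can compute $K$ with the following property. Every word either has a run in $\cL$ composed with a scheme of \cref{prop:collapse}, or has a run in $\cL$, or has a non-empty prefix with a run in $\cL$ that $K$-settles all rays.
\end{claim}
\begin{claimproof}
Read one letter, and then treat the rays of the initial set $P$ one at a time. Let $S$ be the current ray and $m$ the matrix read so far, and put $z=Sm$. Apply \cref{lem:track} to $\cL$ with $\ell=H=C$. If $\mu(z)\ge C$, or if all test values of $z$ are below $H'$, then $S$ is already settled.

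Otherwise $S_z$ is a ray and $z\ge C$ outside it. Apply \cref{prop:collapse} to $S_z$. Either we finish the word, or we append a matrix $m'$ of $\cK_{S_z}$. If $\mu(S_zm')\ge C$, then $\mu(zm')\ge C$. If not, then $S_zm'\approx P'$. The entries of $z$ below the constant of \cref{lem:track} form a set equivalent to $S_z$, so the test values of $zm'$ are bounded. \Cref{lem:family} computes a bound.

Later factors keep a ray settled, and increase $K$ by at most $C$ in total.
\end{claimproof}

Let $\cR$ be the closed scheme of runs of $\cL$ that $K$-settle all rays. This is a threshold condition, so it also holds for limits.

\begin{claim}\label{clm:final}
For every finite set $Y$ of limits of $\cR$ and all words $v$ over $Y$, we have $Pv\approx\mu(Pv)+P'$.
\end{claim}
\begin{claimproof}
A matrix of $Y$ that maps a ray to a vector with poor support must raise its least entry by at least $C$. Along an excursion $v$ over $Y$ we therefore have $\lo_S(v)\ge C|v|\ge\hi_S(v)$. So the counter never exceeds its initial value.

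Suppose that the vector after some prefix is within a constant $G$ of a shifted centre. After one more matrix it is within $G+O(1)$ of one. This vector is spanned, so by \cref{lem:shape}(1) it is within $O(1)$ of a shifted configuration. Its counter is at most $2G+O(1)$, and it stays so during the ensuing excursion. When the step ends, the vector is within $O(1)$ of a shifted centre, by \cref{lem:excursion}. This last constant does not depend on $G$, so we may take it as $G$ and repeat the argument.
\end{claimproof}

By \cref{clm:final}, each such $Y$ is additive with all tests as probes. \Cref{cor:compact}, with $\lambda$ constantly $\infty$, computes an additivity constant for $\cR$. Hence the concatenations of runs of $\cR$ form a closed scheme.

The scheme $\cU$ first reads an excursion or a step, if it starts on a ray. From the centre it reads a concatenation of runs of $\cR$, and it finishes as in \cref{clm:settle}. This proves \cref{thm:universal}.

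\section{Deciding Whether Two Registers Suffice}\label{sec:decide}

We keep the assumptions and conventions of \cref{sec:follow}. Our goal is a computable bound on the size of some $2$-CRA for $f$.

\subsection{From Bounded Error to Exact Values}

\begin{lemma}\label{lem:types}
Consider a scheme and a vector $z$ given by WFAs on its records. Suppose that $z\approx(Z,t)$, where $(Z,t)$ is the final configuration of the record.
\begin{enumerate}[(1)]
\item One can compute $K$ such that $\sem z$ is always within $K$ of $\sem{(Z,t)}$.
\item One can partition the records into finitely many context-free \emph{types} $\sigma$. On each type, $Z$ is fixed, $t$ is fixed or ranges over an infinite arithmetic progression, and $\sem z=\sem{z_\sigma(t)}$. Here the entries of $z_\sigma(t)$ are computable affine functions of $t$, with slopes in $[0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Compose the scheme with $\cU$. Suppose that $\cU$ reads a word $v$ accepted from $P$, with weight $h$, and ends in $c$. Then $\sem z(v)$ and $\sem{(Z,t)}(v)$ both equal $h+\mu_F(c)+O(1)$. \Cref{lem:family} gives (1).

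Replacing $z$ by $z\oplus(t+K+P)$ does not change its function. Let $\pi_{Z,t}$ be the entrywise minimum of these vectors over all records ending in $(Z,t)$. Its entries lie between $-O(1)$ and $t+K$. By Parikh's theorem they are definable in Presburger arithmetic. Hence, beyond a computable threshold, they are affine on residue classes of $t$, with slopes in $[0,1]$.

We have $\sem{\pi_{Z,t}}\ge\sem{(Z,t)}-K$. So we may also replace $z$ by $z\oplus(2K+\pi_{Z,t})$. The vector $z-\pi_{Z,t}$ is given by non-negative WFAs on records, and now takes finitely many values. We partition by its value, using \cref{lem:family}(1), and then refine the ultimately periodic sets of counters into points and progressions.
\end{proof}

\begin{lemma}\label{lem:identity}
Let $z_1(t)$ and $z_2(t)$ be vectors defined on an arithmetic progression, whose entries are minima of affine functions. If both are $\approx(S,t)$, then the set of $t$ with $\sem{z_1(t)}=\sem{z_2(t)}$ is effectively ultimately periodic.
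\end{lemma}

\begin{proof}
On runs of $\cU$ from $(S,t)$, both values are within a computable distance of $h+\mu_F(c)$. The records on which they differ are thus defined by a threshold condition. We apply \cref{lem:family}(1) and Parikh's theorem.
\end{proof}

\subsection{The Procedure}

In this subsection, a \emph{point} is a function other than the constant $\infty$, taken up to an additive constant. The \emph{segment} $[g,h]$ consists of $g$, $h$ and the points $h\oplus(d+g)$ for $d\in\ZZ$. Its \emph{edges} are the unordered pairs of distinct points given by consecutive values of $d$. Taking a residual commutes with $\oplus$. So every edge of $[u^{-1}g,u^{-1}h]$ is the image of an edge of $[g,h]$.

\subparagraph*{Step 1: Covering the residuals by lines.}
Apply \cref{lem:types} to the runs of $\cU$ from $Q_0$, with $z=Q_0M(u)-h$. The residuals of $f$ that are points are then exactly the $\rho_\sigma(t)=\sem{z_\sigma(t)}$. We may assume that all the infinite progressions have the same period $p$. Fix an infinite type, with ray $S$, and drop $\sigma$ from the notation. The pointwise limit $\rho(\infty)$ is defined by the entries of slope $0$, and $\rho(\infty)\approx S$.

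\begin{lemma}\label{lem:straight}
There is a state $s$ of $\cB$, and there are constants $a,b$, such that
\[
\rho(\infty)=a+g_{s,1}\qquad\text{and}\qquad\rho(t)=\rho(\infty)\oplus(t+b+g_{s,2})
\]
for all sufficiently large $t$ in the progression, after numbering the registers suitably.
\end{lemma}

\begin{proof}
Each $\rho(t)$ equals $(r_1+g_{s,1})\oplus(r_2+g_{s,2})$ for some $s$ and some $r_1\le r_2$. Here $r_1=O(1)$, and $r_2\to\infty$ as $t\to\infty$, since $\rho(t)\approx(S,t)$. Every choice of $s$, numbering and $r_1$ that occurs infinitely often thus has $r_1+g_{s,1}=\rho(\infty)$. A test missing $S$ then gives $r_2=t+O(1)$.

So finitely many expressions $\gamma(t)$ of the stated form cover all large $t$, and we may assume that each is used infinitely often. The slopes of $z_\sigma$ lie in $[0,1]$, so $\rho(t')\le\rho(\infty)\oplus(t'-t+\rho(t))$ for $t\le t'$. If $\gamma$ is used at $t$ and $\gamma'$ at $t'$, this says that $\gamma'(t')\le\gamma(t')$. The inequality persists for larger arguments. By symmetry, all the expressions eventually coincide.
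\end{proof}

In particular, $\rho(t+p)=\rho(\infty)\oplus(p+\rho(t))$ for large $t$. By \cref{lem:identity}, we compute a threshold $t_\sigma$ in the progression from which this holds. The \emph{line} of the type consists of the points
\[
\Lambda(n)=\rho(\infty)\oplus(n-t_\sigma+\rho(t_\sigma)),\qquad n\ge t_\sigma.
\]
Its \emph{base} is $\rho(t_\sigma)$, and its \emph{end} is $\rho(\infty)$. Every residual lies on a line or in a computable finite set.

\subparagraph*{Step 2: Controlling the images of edges.}
Covering the residuals is not enough, because an edge could be mapped across two parallel lines. We show that this happens only in a computable region.

\begin{lemma}\label{lem:aligned}
One can increase the thresholds $t_\sigma$ and compute a finite set $\cG$ of points, given by vectors, with the following property. For every infinite type, every $t\ge t_\sigma$ in its progression and every word $w$, the segment $[w^{-1}\rho(t),w^{-1}\rho(t+p)]$ is contained in a line or in $\cG$.
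\end{lemma}

\begin{proof}
Consider a run of $\cU$ on $w$ from $(S,t)$ to $(Z,t')$, of weight $h$. Apply \cref{lem:types} jointly to $z_\sigma(t)M(w)-h$ and $z_\sigma(t+p)M(w)-h$. Their functions are residuals of $f$ up to constants. Call the record \emph{aligned} if both lie on one line with ray $Z$.

Every record with $t$ and $t'$ sufficiently large is aligned. Suppose otherwise, and take counterexamples with $t,t'\to\infty$. By \cref{lem:straight}, $\rho(t)$ and $\rho(t+p)$ are combinations of the register functions of one state of $\cB$. Hence so are their images, at a state $s$ that we may take to be fixed.

The two images are at bounded distance from each other, and both are $\approx(Z,t')$. After numbering the registers, both are therefore points $g_{s,1}\oplus(d+g_{s,2})$ with $d\to\infty$. We may also assume that the first image always lies on the same line $\Lambda$. Then $\Lambda$ has end $g_{s,1}$ up to a constant, and so its ray is $Z$. From a common point onwards, $\Lambda$ coincides with the sequence $g_{s,1}\oplus(d+g_{s,2})$. Thus the records are eventually aligned, a contradiction.

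For large $t'$, an equality between one of our two functions and $c+\Lambda(t'+j)$ forces computable bounds on $|c|$ and $|j|$. Indeed, by \cref{lem:types}(1), the functions are within a computable distance of $\sem{(Z,t')}$ and $c+\sem{(Z,t'+j)}$. A fixed word accepted from $Z$ bounds $c$. A word on which $\sem Z-\sem P$ is large then bounds $j$.

We test alignment using only these $c$ and $j$. By \cref{lem:identity}, the outcome is an effectively ultimately periodic condition on the type and $t'$. The pairs $(t,t')$ of records that fail this test thus form an effectively semilinear set, on which $\min\{t,t'\}$ is bounded. We compute a bound and raise each $t_\sigma$ above it.

For $t'$ above a computable bound, both images now lie on one of the shortened lines, and so does their segment. The remaining records give finitely many pairs of functions. The two functions in each pair differ by at most $p$, so their segment is finite. We put all these segments in $\cG$.
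\end{proof}

Add to $\cG$ the function $f$, the bases and ends of the lines, and the finitely many residuals that lie on no line. Let $V$ consist of the points obtained by taking residuals of $f$, of points on lines, and of ends. Let $E$ consist of the images of the edges of lines that are still pairs of distinct points.

By \cref{lem:aligned}, every edge in $E$ is an edge of a line or has both its points in $\cG$. Likewise, every point of $V$ lies on a line or in $\cG$. For the residual of an end, note that it is a pointwise limit of shifted residuals of $f$. So it is itself a residual of $f$ or an end.

\subparagraph*{Step 3: Building the automaton.}
Call a segment \emph{good} if its two generators lie in $V$ and all its edges lie in $E$. Residuals of good segments are good. If one generator becomes $\infty$, we replace it by the other.

\begin{lemma}\label{lem:extend}
Every good segment is contained in a good segment whose generators lie in $\cG$.
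\end{lemma}

\begin{proof}
Let $[g,h]$ be good, with $h\notin\cG$. If it is a single point, then it lies on a line, and we take the segment between the base and the end of that line.

Otherwise consider $h\oplus(d+g)$ as $d\to\infty$. If infinitely many distinct points occur, then infinitely many lie on one line. Their limit $h$ is then the end of that line, contrary to $h\notin\cG$. So there is a last edge, from $x=h\oplus(d+g)$ to $h=h\oplus(d+1+g)$, for some $d$. As $h\notin\cG$, it is an edge of a line.

Let $h'$ be the base or end of that line, whichever lies beyond $h$ as seen from $x$. Choose its additive constant so that $x=h'\oplus x$ and $h=h'\oplus(1+x)$. On words where $h=x$, we have $h'=h$. On the other words, $x=d+g$ and $h=d+1+g\le h'$. Consequently
\[
h'\oplus(e+g)=
\begin{cases}
h\oplus(e+g)&\text{if }e\le d+1,\\
h'\oplus(e-d+x)&\text{if }e\ge d.
\end{cases}
\]
Thus $[g,h']$ is $[g,h]$ continued along the line, and it is good. We treat $g$ in the same way.
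\end{proof}

Represent each point of $\cG$ by a function whose value on the empty word is $0$ or $\infty$. We build a $2$-CRA whose states are the pairs $(g,h)\in\cG^2$ with $[g,h]$ good, together with a rejecting sink. The initial state is $(f,f)$. The invariant is that the current residual equals $(r_1+g)\oplus(r_2+h)$, where $r_1,r_2$ are the registers.

On a letter $a$, move to the sink if both $a^{-1}g$ and $a^{-1}h$ are constantly $\infty$. Otherwise, \cref{lem:extend} gives a state $(g',h')$ such that each of them has the form $(c+g')\oplus(d+h')$. These coefficients form the update matrix. The output registers are those whose function is $0$ on the empty word. This CRA computes $f$ and has at most $|\cG|^2+1$ states.

It remains to bound the finite coefficients. Suppose that $a^{-1}g=(c+g')\oplus(d+h')$ with $c$ finite. Evaluating at a shortest word in the domain of $g'$ bounds $c$ from below. We may replace $c$ by any smaller $c'$ with $a^{-1}g\le c'+g'$, so it suffices to compute such a $c'$.

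The function $a^{-1}g$ is defined by a known vector $x$, whose support is rich or saturates to a ray $S$. In the first case, consider the runs of $\cU$ from the centre. On them, $\sem x$ is at most the value $h+\mu_F(c_{\mathrm{fin}})$ of the run plus a constant, where $h$ is its weight and $c_{\mathrm{fin}}$ its final configuration. Also, $g'$ is at least that value minus a constant. \Cref{lem:family} computes both constants. In the second case, do the same for $x\oplus(t+P)$ and the runs from all $(S,t)$, and let $t\to\infty$.

\subsection{Proving \cref{thm:two}}

\begin{lemma}\label{lem:equiv}
Equivalence between a WFA and a $2$-CRA is decidable.
\end{lemma}

\begin{proof}
First compare the domains, which are regular. A one-counter automaton simulates the CRA exactly. It stores the difference of the two registers in its counter, and the sign of the difference and which registers are infinite in its state. Its weights record the changes of the smaller register, using silent transitions to transfer the counter when necessary. Its accepting runs form a context-free language. By \cref{lem:family}, we can decide whether the value of the WFA minus the weight of the run is always $0$.
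\end{proof}

The function that is constantly $\infty$ needs only one register. For any other input, run the computations of \cref{sec:follow,sec:decide} for each of the finitely many candidates for the advice. Each computation halts, and either discards the candidate or returns a bound on states and weights. Let $N$ be the largest bound returned, or $0$ if there is none.

If $f$ has a $2$-CRA, then one candidate is correct, and so $f$ has a $2$-CRA within the bound $N$. We test all such automata by \cref{lem:equiv}. Incorrect advice can only increase $N$, so it does not affect the answer. This proves \cref{thm:two}.

\section{Undecidability for Three Registers}

With three registers, the two differences can hold two counters, and the sum can detect errors.

\begin{proof}[Proof of \cref{thm:three}]
Fix $k\ge3$. We reduce from the halting problem for deterministic two-counter machines~\cite{Minsky67}. We may assume that the machine starts with both counters zero and empties them before halting.

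Our CRA has registers $r_0,\dots,r_{k-1}$, and one more register $z$ that is always $0$. It reads instructions of the machine, and its finite control checks that they follow the control flow. For $i\in\{1,2\}$, the updates are as follows.
\begin{itemize}
\item An increment of counter $i$ adds $2$ to $r_i$ and subtracts $1$ from the other two of $r_0,r_1,r_2$.
\item A decrement does the opposite, and then sets $r_0\leftarrow\min\{r_0,r_i\}$.
\item A successful zero test sets both $r_0$ and $r_i$ to $\min\{r_0,r_i\}$.
\item At the halting location, the letter $\#$ sets each of $r_0,r_1,r_2$ to $1+\min\{r_0,r_1,r_2\}$. It adds $1$ to $r_3,\dots,r_{k-1}$ and returns to the initial location.
\end{itemize}
At any time, a letter $d_j$ may subtract $1$ from $r_j$, for $0\le j<k$. A word must end with a letter $o_j$, which outputs $r_j$, or with the letter $o$, which outputs $\min\{r_0,r_1,r_2,z\}$.

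Between two letters $\#$, the sum $r_0+r_1+r_2$ never increases. As long as it stays constant, counter $i$ equals $(r_i-r_0)/3$ and the instructions form a correct computation.

\proofsubparagraph*{The machine does not halt.}
Then the sum decreases in every round that ends with $\#$. So the common value of $r_0,r_1,r_2$ after $\#$ is at most their common value at the start of the round. Hence $\min\{r_0,r_1,r_2\}\le0$ at all times. The register $z$ can be removed, and $k$ registers suffice.

\proofsubparagraph*{The machine halts.}
Let $w$ be its computation followed by $\#$. Suppose that a $k$-CRA computes the same function $f$. Choose $N\ge1$ such that $w^N$ and all the $d_j^N$ act as idempotents on its states. For $0\le i\le k$, put
\[
u_i=w^{4N}d_0^{n_{i,0}}\cdots d_{k-1}^{n_{i,k-1}},\qquad
n_{i,j}=\begin{cases}3N&\text{if }i=j,\\ N&\text{otherwise.}\end{cases}
\]
Write $o_k=o$, and consider the $(k+1)\times(k+1)$ matrix with entries $f(u_io_j)$. Its last column is $0$. In the other columns, the diagonal entry is $N$ and all other entries are $3N$. So the identity is the unique permutation whose entries have the least sum.

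All the $u_i$ reach the same state of the $k$-CRA. Hence $f(u_io_j)=\min_{l\le k}(a_{il}+b_{lj})$, where $l$ ranges over the $k$ registers. Two diagonal entries attain their minimum at the same $l$. Exchanging their columns gives another permutation whose sum is no larger, a contradiction. (This last step is the usual comparison of tropical rank with factor rank~\cite{DSS05}.)
\end{proof}

\section{Future Directions}

We have determined for which $k$ the $k$-register problem is decidable. The complexity for $k=2$ remains open. Our algorithm obtains its constants from parallel searches, so a bound would require a quantitative form of \cref{thm:compact}. It would also be interesting to know for which restricted inputs all $k$ can be handled. The automata in \cref{thm:three} combine their registers arbitrarily often, so the reduction says nothing about finitely ambiguous inputs.

\end{document}
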